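\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\gp}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Mixed identities and triple transitivity in weakly hyperbolic groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Consider a general type action of a group $G$ on a hyperbolic space that is faithful on the limit set. E.~Rybak proved that $G$ is mixed identity free exactly when the action on the limit set is topologically free. We give a short proof of this theorem. It replaces the coarse estimates for boundary cross-ratios by one inequality between four points of the space itself, and it produces an explicit mixed identity with one variable and two coefficients. We also give a short proof of Rybak's second main theorem: if the action on the limit set is not topologically free, then every faithful $3$-transitive action of $G$ is the action on an orbit in the limit set.
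\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Weakly hyperbolic groups}

Much of the theory of groups acting on hyperbolic spaces depends on some form of properness, such as acylindricity. When no such assumption is made, one still has the dynamics on the Gromov boundary. E.~Rybak \cite{Ryb} recently showed that this is enough to control the mixed identities of a group and, in the presence of such identities, its multiply transitive actions. The purpose of this paper is to give simpler proofs of both main theorems of \cite{Ryb}, in full generality.

An isometric action of a group $G$ on a geodesic hyperbolic space $S$ is of \emph{general type} if some two loxodromic elements of $G$ have no common fixed point in $\partial S$. Groups with such an action are called \emph{weakly hyperbolic} \cite{MT}. We write $\Lambda_S(G)$ for the limit set. The kernel of the action on $\Lambda_S(G)$ is the \emph{elliptic radical}. An action by homeomorphisms is \emph{topologically free} if only the identity element fixes a nonempty open set pointwise.

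\begin{defn}[\cite{Ryb}]
A group is \emph{faithful weakly hyperbolic} if one of its general type actions on hyperbolic spaces has trivial elliptic radical. It is \emph{lim-free} if one of these actions is topologically free on the limit set.
\end{defn}

Groups need not be countable, and neither spaces nor actions need be proper.

\subsection{MIF weakly hyperbolic groups}

Let $F_n$ be the free group on $t_1,\dots,t_n$. An element $w\in G*F_n$ is a \emph{mixed identity} of $G$ if it becomes trivial under every substitution of elements of $G$ for $t_1,\dots,t_n$. If, for every $n$, the trivial element is the only mixed identity, then $G$ is \emph{mixed identity free}, or MIF.

\begin{thm}[{\cite[Section 1.2]{Ryb}}]\label{main}
Let $G$ be faithful weakly hyperbolic. Then each of the following statements implies the other two.
\begin{enumerate}
\item[(a)] $G$ is lim-free.
\item[(b)] Every general type action of $G$ on a hyperbolic space whose elliptic radical is trivial is topologically free on the limit set.
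\item[(c)] $G$ is MIF.
\end{enumerate}
\end{thm}

For actions on trees, the characterization of MIF groups by topological freeness is due to A.~Le Boudec and N.~Matte Bon \cite[Proposition 3.7]{BM} together with P.~Fima, F.~Le Ma\^itre, S.~Moon, and Y.~Stalder \cite[Theorem B]{FMMS}. The implication (a)$\Rightarrow$(c) is a ping-pong argument, which F.~Flores \cite{Flo} has since stated for all topologically free extremely proximal actions. We include it for completeness and claim no novelty for it.

The substance of the theorem is the construction of a mixed identity from an action that is not topologically free. In \cite{Ryb}, this is done with a cross-ratio on $\partial S$ (compare \cite{Pau}). That cross-ratio is shown to be coarsely independent of the base point, coarsely continuous, and unbounded. These estimates exclude topological $4$-transitivity, which leads to an identity with four variables and eight coefficients.

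We need none of these estimates. We use open subsets of $S\cup\partial S$ in place of open subsets of $\partial S$. Two such sets that meet must meet inside $S$, where isometries preserve distances exactly. It then suffices to look at the sign of the cross-ratio of four points of $S$, and to note that exchanging two of the points reverses it (Lemma~\ref{cross}). As in \cite{BM,Ryb}, disjointness of supports is converted into an identity by taking commutators. The identity we obtain is
\begin{equation}\label{word}
w_{a,b}(t)=\bigl[\,[a^{x},b],\,[b^{y},a]\,\bigr],\qquad\text{where } x=a^t,\quad y=b^t .
\end{equation}

\subsection{Rigidity of \texorpdfstring{$3$}{3}-transitive actions}

An action is \emph{$k$-transitive} if it is transitive on ordered $k$-tuples of distinct points. The second main theorem of \cite{Ryb} extends \cite[Theorem 1.4]{BM} from trees to hyperbolic spaces.

\begin{thm}[{\cite[Section 1.3]{Ryb}}]\label{rigidity}
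Let $G$ have a general type action on a hyperbolic space $S$ that is faithful, but not topologically free, on $\Lambda_S(G)$. Then every set $\Omega$ with a faithful $3$-transitive action of $G$ admits a $G$-equivariant bijection onto an orbit in $\Lambda_S(G)$.
\end{thm}

\begin{cor}[\cite{Ryb}]\label{degree}
A faithful weakly hyperbolic group that is not lim-free has no faithful $4$-transitive action.
\end{cor}

Like \cite{BM,Ryb}, we study the stabilizers of one and of two points of $\Omega$. The first step is to show that a point stabilizer in a $2$-transitive action has full limit set. In \cite{Ryb}, this takes three cases and uses displacement bounds for parabolic groups, quasi-axes, and the cross-ratio. We treat all cases at once, by applying the double coset argument of \cite[Lemma 3.3]{BM} to an orbit instead of an invariant subtree.

The second step is to exclude both possible types of the two-point stabilizer. In \cite{BM,Ryb}, one type is excluded by the commutation relations behind the mixed identity. The other requires a chain of lemmas about partitions of $\Omega$ into pairs. We replace both arguments by Lemma~\ref{arc}, whose point is that the rigid stabilizers cannot all be transitive on $\Omega$.

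Section~\ref{prelim} states the classical facts about hyperbolic spaces that we use; no result of \cite{Ryb} or \cite{BM} is assumed. Theorem~\ref{main} is proved in Subsections~\ref{s:cross} and~\ref{s:mif}. Theorem~\ref{rigidity} and Corollary~\ref{degree} are proved in Subsection~\ref{s:triple}.

\section{Preliminary results}\label{prelim}

\paragraph{Notation.}
We write $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. The stabilizer of a point $\omega$ is $G_\omega$. We fix a geodesic hyperbolic space $(S,\dist)$ and a point $o\in S$. Actions on $S$ are isometric.

\subsection{Group actions on hyperbolic spaces}

The Gromov product of $x,y\in S$ is
\[
\gp{x}{y}=\tfrac12\bigl(\dist(o,x)+\dist(o,y)-\dist(x,y)\bigr).
\]
We recall the basic properties of $\widehat S=S\cup\partial S$ from \cite[Chapter 3]{DSU}. This space is metrizable, $S$ is dense in it, and isometries of $S$ extend to homeomorphisms of it. If $x_n,y_n\in S$ and $x_n\to\xi\in\partial S$, then, by the construction of the boundary,
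\begin{equation}\label{conv}
y_n\to\xi\quad\Longleftrightarrow\quad\gp{x_n}{y_n}\to\infty .
\end{equation}
In particular, $y_n\to\xi$ whenever $\dist(x_n,y_n)$ is bounded.

The \emph{limit set} of a group $H$ acting on $S$ is $\Lambda_S(H)=\overline{Ho}\cap\partial S$. It is $H$-invariant and does not depend on $o$. An isometry $f$ is \emph{loxodromic} if the limit set of $\langle f\rangle$ consists of two points. The following facts go back to \cite[Sections 8.1--8.2]{Gro}; see \cite[Theorem 6.1.10, Section 6.2, and Propositions 7.4.6 and 7.4.7]{DSU} for spaces that need not be proper.

\begin{thm}\label{standard}
Let a group $H$ act on $S$.
\begin{enumerate}
\item[(1)] A loxodromic $f\in H$ has exactly two fixed points $f^+,f^-$ in $\partial S$, and they lie in $\Lambda_S(H)$. If $Y\subseteq\widehat S$ and $f^-\notin\overline Y$, then each neighborhood of $f^+$ contains $f^nY$ for all large $n$.
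\item[(2)] If $H$ is of general type, then $\Lambda_S(H)$ is infinite, and the pairs $(f^-,f^+)$ with $f\in H$ loxodromic are dense in $\Lambda_S(H)\times\Lambda_S(H)$.
\item[(3)] If $\Lambda_S(H)$ is infinite, then the points $f^+$ with $f\in H$ loxodromic are dense in it, and $H$ either is of general type or fixes a point of $\Lambda_S(H)$.
\end{enumerate}
\end{thm}

Part (3) is not needed for Theorem~\ref{main}.

\subsection{Rigid stabilizers and compression}

\emph{For the rest of the paper, the action of $G$ on $S$ is of general type and is faithful on $\Lambda=\Lambda_S(G)$.}

Since $f^-\ne f^+$, Theorem~\ref{standard}(2) shows that $\Lambda$ has no isolated points. Thus each nonempty open subset of $\Lambda$ contains any finite number of pairwise disjoint nonempty open sets.

For $g\in G$, let $\supp(g)$ be the set of points of $\Lambda$ moved by $g$. The \emph{rigid stabilizer} of a set $V$ is the subgroup
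\[
\rist(V)=\{g\in G\mid\supp(g)\subseteq V\}.
\]
Note that $g\rist(V)g^{-1}=\rist(gV)$. By faithfulness, rigid stabilizers of disjoint sets commute and intersect trivially.

\begin{defn}
Let $H\le G$. An element $a\in G$ is \emph{$H$-compressible} if for every nonempty open $V\subseteq\Lambda$ there is $h\in H$ with $hah^{-1}\in\rist(V)$.
\end{defn}

The next lemma is the usual consequence of north--south dynamics; compare \cite[Section 2.4]{Ryb}.

\begin{lem}\label{compress}
Let $H\le G$ have limit set $\Lambda$, and let $U\subseteq\Lambda$ be nonempty and open. Suppose that $H$ is of general type or fixes a point of $U$. Then for every nonempty open $V\subseteq\Lambda$ there is $h\in H$ with $h(\Lambda\setminus U)\subseteq V$. Consequently, every element of $G$ that fixes $U$ pointwise is $H$-compressible.
\end{lem}

\begin{proof}
By Theorem~\ref{standard}(1), it suffices to find a loxodromic $f\in H$ with $f^-\in U$ and $f^+\in V$. If $H$ is of general type, use Theorem~\ref{standard}(2). If $H$ fixes $\xi\in U$, use Theorem~\ref{standard}(3) to choose $f$ with $f^+\in V\setminus\{\xi\}$. Since $f$ fixes $\xi$, we have $f^-=\xi$.
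\end{proof}

\section{Boundary dynamics and algebraic properties}

\subsection{Two neighborhoods and their translates}\label{s:cross}

\begin{lem}\label{cross}
Any two distinct points $\xi_1,\xi_2\in\partial S$ have disjoint open neighborhoods $U_1,U_2$ in $\widehat S$ such that, for every isometry $g$ of $S$, at least one of the four sets $U_i\cap gU_j$ is empty.
\end{lem}

\begin{proof}
By \eqref{conv}, the product $\gp{p}{q}$ stays bounded as $p\to\xi_1$ and $q\to\xi_2$, and tends to infinity as $p$ and $q$ tend to the same $\xi_i$. Choose disjoint open neighborhoods $U_1,U_2$ and a number $R$ such that $\gp{p}{q}<R$ for all $p\in U_1\cap S$ and $q\in U_2\cap S$. Then shrink each $U_i$ so that any two points of $U_i\cap S$ have Gromov product greater than $R$. For $p,p'\in U_1\cap S$ and $q,q'\in U_2\cap S$, we get
\[
\gp{p}{p'}+\gp{q}{q'}>2R>\gp{p}{q}+\gp{p'}{q'}.
\]
The distances to $o$ cancel, leaving
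\begin{equation}\label{four}
\dist(p,p')+\dist(q,q')<\dist(p,q)+\dist(p',q').
\end{equation}

Suppose that all four open sets $U_i\cap gU_j$ are nonempty. As $S$ is dense, we can pick $x_{ij}\in U_i\cap gU_j\cap S$. Applying \eqref{four} to $x_{11},x_{12},x_{21},x_{22}$ gives
\[
\dist(x_{11},x_{12})+\dist(x_{21},x_{22})<\dist(x_{11},x_{21})+\dist(x_{12},x_{22}).
\]
Applying it to $g^{-1}x_{11},g^{-1}x_{21},g^{-1}x_{12},g^{-1}x_{22}$ gives the opposite inequality, a contradiction.
\end{proof}

\subsection{Boundary dynamics and mixed identities}\label{s:mif}

\begin{thm}\label{oneaction}
\leavevmode
\begin{enumerate}
\item[(1)] If the action of $G$ on $\Lambda$ is not topologically free, then for some $a,b\in G$ the word $w_{a,b}$ in \eqref{word} is a non-trivial mixed identity of $G$.
\item[(2)] If the action of $G$ on $\Lambda$ is topologically free, then $G$ is MIF.
\end{enumerate}
\end{thm}

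\begin{proof}
(1) Apply Lemma~\ref{cross} to two points of $\Lambda$ to obtain $U_1$ and $U_2$. Some non-trivial element of $G$ fixes a nonempty open subset of $\Lambda$ pointwise. By Lemma~\ref{compress}, it has conjugates $a\in\rist(U_1)$ and $b\in\rist(U_2)$. These are non-trivial, distinct, and commute.

Let $g\in G$. The elements $a^g$ and $b^g$ are supported in $g^{-1}U_1$ and $g^{-1}U_2$, respectively. By Lemma~\ref{cross}, some $c\in\{a^g,b^g\}$ therefore commutes with $a$ or with $b$. If $c$ commutes with $a$, then
\[
[a^c,b]=[a,b]=1\qquad\text{and}\qquad[b^c,a]=[b,a]^c=1 .
\]
By symmetry, $[a^c,b]=[b^c,a]=1$ also if $c$ commutes with $b$. So one entry of the outer commutator in \eqref{word} is trivial at $t=g$, and $w_{a,b}(g)=1$.

It remains to see that $w_{a,b}\ne1$ in $G*\langle t\rangle$. We have $w_{a,b}=uvu^{-1}v^{-1}$, where
\[
u=x^{-1}a\,x\,b\,x^{-1}a^{-1}x\,b^{-1},\qquad v=y^{-1}b\,y\,a\,y^{-1}b^{-1}y\,a^{-1}.
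\]
In this product, the letters $x^{\pm1},y^{\pm1}$ alternate with non-trivial elements of $G$; the element at the junction of $v$ and $u^{-1}$ is $a^{-1}b\neq1$. Substituting $x=t^{-1}at$ and $y=t^{-1}bt$ thus gives a nonempty reduced word of the free product.

\smallskip
(2) Let $w\in(G*F_n)\setminus G$ and $T=\{t_1^{\pm1},\dots,t_n^{\pm1}\}$. Write
\[
w=a_0s_1a_1\cdots s_ma_m,\qquad m\ge1,\quad a_i\in G,\quad s_i\in T,
\]
where $s_{i+1}\ne s_i^{-1}$ whenever $0<i<m$ and $a_i=1$. The fixed sets of the non-trivial $a_i$ are closed and nowhere dense, so they do not cover $\Lambda$. A point outside them has an open neighborhood $U\subseteq\Lambda$ with $a_iU\cap U=\emptyset$ whenever $a_i\ne1$.

Choose pairwise disjoint nonempty open subsets $W$ and $V_s$, $s\in T$, of $U$. By Lemma~\ref{compress}, there is a homomorphism $\varphi\colon G*F_n\to G$, equal to the identity on $G$, such that
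\[
\varphi(s)(\Lambda\setminus V_{s^{-1}})\subseteq V_s
\]
for $s=t_1,\dots,t_n$. Taking complements gives the same inclusion for all $s\in T$.

Put $W_i=V_{s_i}$ for $1\le i\le m$, and $W_{m+1}=W$. For $1\le i\le m$, the set $a_iW_{i+1}$ misses $V_{s_i^{-1}}$. This follows from the choice of $U$ if $a_i\ne1$, and from the disjointness of the chosen subsets if $a_i=1$. Hence $\varphi(s_i)a_iW_{i+1}\subseteq W_i$, and so $\varphi(w)W\subseteq a_0W_1$. The last set misses $W$ for the same two reasons. Thus $\varphi(w)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A topologically free action is faithful, so Theorem~\ref{oneaction}(2) gives (a)$\Rightarrow$(c). Theorem~\ref{oneaction}(1) applies to every general type action with trivial elliptic radical and gives (c)$\Rightarrow$(b). Since $G$ has at least one such action, (b)$\Rightarrow$(a).
\end{proof}

\subsection{Boundary dynamics and triple transitivity}\label{s:triple}

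Let $K$ be the stabilizer of a point $\omega$ in a $2$-transitive action of a group $H$ on an infinite set. If $g,h\in H\setminus K$, then $h\omega=kg\omega$ for some $k\in K$. Hence $H=K\cup KgK$ for every $g\in H\setminus K$. In particular, $K$ is a maximal subgroup.

\begin{lem}\label{full}
Let $H\le G$ be of general type with limit set $\Lambda$. If $K$ is a point stabilizer in a $2$-transitive action of $H$ on an infinite set, then $\Lambda_S(K)=\Lambda$.
\end{lem}

\begin{proof}
Write $H=K\cup KgK$ and $Y=Ko$. For each $h\in H$ there are $x,y\in Y$ with $\dist(x,hy)\le\dist(o,go)$. Indeed, take $x=ho$, $y=o$ if $h\in K$, and $x=k_1o$, $y=k_2^{-1}o$ if $h=k_1gk_2$ with $k_1,k_2\in K$.

Suppose that $\Lambda\not\subseteq\overline Y$. By Theorem~\ref{standard}(2), some loxodromic $f\in H$ has $f^-,f^+\notin\overline Y$. Choose $x_n,y_n\in Y$ with $\dist(x_n,f^ny_n)\le\dist(o,go)$. By Theorem~\ref{standard}(1), $f^ny_n\to f^+$. Therefore $x_n\to f^+$, contrary to $f^+\notin\overline Y$.
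\end{proof}

The next proof begins by conjugating with a two-point stabilizer, as in \cite[Lemma 3.8]{BM}. It ends with the classical fact that the centralizer of a transitive permutation group acts freely.

\begin{lem}\label{arc}
Let $G$ act faithfully and $2$-transitively on $\Omega$. Let $\alpha,\beta\in\Omega$ be distinct, and put $K=G_\alpha\cap G_\beta$. Then no $K$-compressible element of $G$ sends $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
Suppose that one does. Its $K$-conjugates also send $\alpha$ to $\beta$, so $\beta\in\rist(V)\alpha$ for every nonempty open $V\subseteq\Lambda$. For $g\in G_\alpha$, it follows that
\[
g\beta\in g\rist(g^{-1}V)\alpha=\rist(V)\alpha .
\]
Since $G_\alpha\beta=\Omega\setminus\{\alpha\}$, every such $\rist(V)$ is transitive on $\Omega$.

Take pairwise disjoint nonempty open sets $V_1,V_2,V_3\subseteq\Lambda$, and elements $b_1\in\rist(V_1)$, $b_2\in\rist(V_2)$ sending $\alpha$ to $\beta$. For all $r\in\rist(V_3)$ we have $b_1r\alpha=r\beta=b_2r\alpha$. Thus $b_1$ and $b_2$ agree on $\Omega$, and $b_1=b_2\in\rist(V_1)\cap\rist(V_2)=\{1\}$. This contradicts $\alpha\ne\beta$.
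\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
The set $\Omega$ is infinite, because the infinite group $G$ acts faithfully on it. Let $a\ne1$ fix a nonempty open subset of $\Lambda$ pointwise. Choose $\alpha\in\Omega$ moved by $a$, and put $\beta=a\alpha$. Then $a$ moves $\beta$ as well.

It suffices to prove that $G_\alpha$ fixes some $\eta\in\Lambda$. Indeed, $G_\eta\ne G$ since $G$ is of general type, so maximality then gives $G_\alpha=G_\eta$, and $g\alpha\mapsto g\eta$ is the required bijection.

Suppose that $G_\alpha$ fixes no point of $\Lambda$. By Lemma~\ref{full} and Theorem~\ref{standard}(3), it is of general type with limit set $\Lambda$. So is its conjugate $G_\beta$. Applying Lemma~\ref{full} to the action of $G_\alpha$ on $\Omega\setminus\{\alpha\}$, we see that $K=G_\alpha\cap G_\beta$ also has limit set $\Lambda$. The element $a$ is not $K$-compressible by Lemma~\ref{arc}, so $K$ is not of general type by Lemma~\ref{compress}. Hence $K$ fixes a point $\xi\in\Lambda$.

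Let $N\le G$ consist of the elements that fix some neighborhood of $\xi$ in $\Lambda$ pointwise. They are all $K$-compressible by Lemma~\ref{compress}, so the orbits $N\alpha$ and $N\beta$ are disjoint by Lemma~\ref{arc}. Both orbits are $K$-invariant, because $K$ normalizes $N$ and fixes $\alpha$ and $\beta$. As $K$ is transitive on $\Omega\setminus\{\alpha,\beta\}$, at most one of the two orbits meets this set. The other is then a single point. Thus $N\le G_\omega$ for some $\omega\in\{\alpha,\beta\}$.

Finally, choose a nonempty open $V\subseteq\Lambda$ with $\xi\notin\overline V$. By Lemma~\ref{compress}, there is $h\in G_\omega$ such that
\[
hah^{-1}\in\rist(V)\le N\le G_\omega .
\]
Hence $a\in G_\omega$. This is impossible, since $a$ moves both $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{degree}]
Such a group $G$ has an action as in Theorem~\ref{rigidity}. By that theorem, it is enough to show that $G$ is not $4$-transitive on any orbit $G\xi\subseteq\Lambda$. The orbit is dense, by Lemma~\ref{compress} with $U=\Lambda\setminus\{\xi\}$. Apply Lemma~\ref{cross} to two points of $\Lambda$, and choose four distinct points $\xi_{ij}\in G\xi\cap U_i$, where $i,j\in\{1,2\}$. If some $g\in G$ satisfied $g\xi_{ji}=\xi_{ij}$ for all $i,j$, then $\xi_{ij}\in U_i\cap gU_j$ for all $i,j$, contrary to Lemma~\ref{cross}.
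\end{proof}

\end{document}
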